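# Exact Pseudogap Formation in the Local-Moment Limit of the Symmetric Anderson Lattice Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a pseudogap forms in the symmetric Anderson lattice model in every dimension $D\ge2$ when $g=2V^2/U$ is small, and we find its exact limiting form. It opens at a temperature $T_x\simeq g^2\ln^2(t/g)/2\pi^2t$ in 2D and $T_x\simeq2\rho_0(0)g^2\ln(t/g)$ in 3D, where $\rho_0$ is the bare conduction density of states. Above $T_x$ the density of states is metallic on the scale $g$. Below $T_x$ the spectral function has two sharp peaks and the activation energy is $gm$, where $m=\tanh(mT_x/T)$. We also obtain the magnetization and, in 2D, the density as a function of chemical potential. In 2D the pseudogap occurs without long-range order.

PACS numbers: 71.27.+a, 71.28.+d, 75.30.Mb

&nbsp;

The gap of a Kondo insulator can fill in at temperatures well below the gap itself, which cannot happen in a rigid band. McQueen, Hess and Serene found this behavior in the symmetric Anderson lattice model using the fluctuation exchange approximation [1]. In their calculation a metallic density of states gives way, at a temperature $T_x$, to a pseudogap that approaches the bare hybridization gap. A related crossover occurs in infinite dimensions [2].

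Later work showed that magnetic correlations dominate at weak exchange, as Doniach had anticipated [3]. Monte Carlo simulations of the 2D Anderson lattice found that the gap appears together with antiferromagnetic correlations [4]. For the Kondo lattice, Capponi and Assaad found a gap of about $J/4$ that opens at a temperature of order $J^2$ [5]. With $J=8V^2/U$, this is the gap of antiferromagnetic mean-field theory [6]. Approximate theories explain how it can survive in a 2D paramagnet [7]. Rigorous results are more limited. They include a singlet ground state, the signs of spin correlations, and inequalities between gaps [8]. Recent theorems on the Mott gap and Néel order concern the strongly coupled one-band Hubbard model [9]. We know of no proof of pseudogap formation in the Anderson lattice in two or three dimensions.

Here we give such a proof, with the exact onset temperature and line shape. On a periodic hypercubic lattice of $N=L^D$ sites, with $L$ even and $D\ge2$, the Hamiltonian is $H=H_t+H_U+H_V$, where

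$$
H_t=\sum_{k\sigma}\epsilon_k\big(c^\dagger_{k\sigma}c_{k\sigma}-1_{\epsilon_k<0}\big),\quad
H_U=\frac U2\sum_xe_x,\quad
H_V=V\sum_{x\sigma}(c^\dagger_{x\sigma}f_{x\sigma}+{\rm h.c.}).\tag{1}
$$

Here $\epsilon_k=-2t\sum_i\cos k_i$, and $e_x=(n^f_x-1)^2$ projects on an empty or doubly occupied f-orbital. Write $\tau_x=f_x^\dagger\boldsymbol\sigma f_x$, $Q=(\pi,\dots,\pi)$, $(-1)^x=e^{iQx}$ and $g=2V^2/U$. With $\rho_0$ the density of states per spin of $\epsilon_k$, define

$$
T_x=g^2\!\int\!\frac{\rho_0(\epsilon)\,d\epsilon}{\sqrt{\epsilon^2+g^2}}\simeq
\begin{cases}g^2\ln^2(t/g)/2\pi^2t,&D=2,\\ 2\rho_0(0)\,g^2\ln(t/g),&D\ge3.\end{cases}\tag{2}
$$

Fix $t$ and any $U_0,V_0>0$. All limits are taken along an arbitrary sequence of Gibbs states with

$$
g\to0,\quad U\ge U_0,\quad 0<V\le V_0,\quad L\ge(t/g)^3,\quad T/T_x\to\theta\in[0,\infty).\tag{3}
$$

This covers $V\to0$ at any fixed $U>0$ and $U\to\infty$ at any fixed $V$. It also allows $L\to\infty$ to be taken first. Let $m$ be the largest root of $m=\tanh(m/\theta)$, with $m=1$ at $\theta=0$. Thus $m>0$ exactly when $\theta<1$.

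**Theorem.** *For every fixed $\Lambda$,*

$$
\sup_{0<|r|\le\Lambda t/g}\big|(-1)^r\langle\tau_0\cdot\tau_r\rangle-m^2\big|\to0.\tag{4}
$$

*If a field term $-h\sum_x(\tau^z_x+c_x^\dagger\sigma^zc_x)$ is added, with $h/T_x\to y>0$, then*

$$
\langle\tau^z_0+c_0^\dagger\sigma^zc_0\rangle\to\min\{y,\tanh(y/\theta)\}.\tag{5}
$$

*If instead $D=2$ and a chemical potential is added, with $\mu/g\to\Omega$, the density obeys*

$$
\frac{n-2}{2g\rho_0(g)}\to{\rm sgn}\,\Omega\,\sqrt{(\Omega^2-m^2)_+}\,.\tag{6}
$$

*At $h=\mu=0$ the total density of states per spin satisfies*

$$
\frac{\rho(g\Omega)}{\rho_0(g)}\to\frac{|\Omega|\,1_{|\Omega|>m}}{\sqrt{\Omega^2-m^2}}.\tag{7}
$$

*For any momenta with $\epsilon_k/g\to\xi$, the conduction spectral function satisfies*

$$
gA(k,g\Omega)\to\sum_\pm\frac12\Big(1\pm\frac\xi E\Big)\delta(\Omega\mp E),\qquad E=\sqrt{\xi^2+m^2},\tag{8}
$$

*which means $\delta(\Omega)$ if $E=0$. Limits (7) and (8) hold against continuous functions of compact support.*

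The pseudogap edge is therefore $\Delta(T)=gm$, and $T_x/\Delta(0)\to0$. The bare activation energy is $\Delta_0=\sqrt{(Dt)^2+V^2}-Dt$. As $V\to0$ we get $\Delta(0)/\Delta_0\to W/U$, where $W=4Dt$. At the value $U=W/2$ used in Ref. [1], the limiting ratio is 2. The logarithms in (2) are cut off by $g$. The usual mean-field Néel temperature has $T$ as its cutoff, and is asymptotically $4T_x$ in 2D and $2T_x$ in 3D. In 2D there is no magnetic long-range order at any $T>0$ [10], so (7) describes a paramagnet.

The proof first bounds the free energy from both sides. This forces the moments to be aligned over the length $t/g$. The equations of motion then close on two operators, which gives the spectrum.

We set $t=1$, $\ell=\ln(1/g)$, $H_0=H_t+H_U$ and $\int_k=N^{-1}\sum_k$. Norms $\|\cdot\|_p$ refer to this average. Because $L\ge g^{-3}$, the momentum sums estimated below may be replaced by integrals. We use the standard facts that $\rho_0$ is continuous and positive at zero for $D\ge3$, and that $\rho_0(\epsilon)\simeq\ln(1/|\epsilon|)/2\pi^2$ for $D=2$.

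A small cutoff $\delta$ is held fixed as $g\to0$. Constants $C$ may depend on $\delta$, while positive constants $c$ do not. We write $\eta_\delta$ for quantities independent of $g$ that vanish as $\delta\to0$.

**We begin by eliminating high-energy processes** with two Schrieffer–Wolff transformations [11]. Consider translation-invariant sums of even monomials of bounded degree. Such a sum has *size* $O(b)$ if the absolute coefficients of the monomials touching a given site, weighted by one plus their diameter, sum to $O(b)$. Its operator norm is then $O(bN)$, and sizes multiply under commutation. Smooth momentum kernels give sizes uniform in $L$.

Split $f_\sigma=X_\sigma+Y_\sigma$ with $Y_\sigma=f_\sigma n^f_{-\sigma}$. Then $X$ raises $H_U$ by $U/2$ and $Y$ lowers it by $U/2$. Choose a smooth $\zeta$ equal to 1 above $-1/4$ and to 0 below $-1/3$, and set

$$
a(\epsilon)=\frac{\zeta(\epsilon/U)}{U/2+\epsilon},\qquad
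G_1=V\sum_{k\sigma}c^\dagger_{k\sigma}\big[a(\epsilon_k)X_{k\sigma}-a(-\epsilon_k)Y_{k\sigma}\big]-{\rm h.c.}\tag{9}
$$

This has size $O(V/U)=O(\sqrt g)$, and $[H_0,G_1]=H_V-H_R$. The remainder $H_R$ converts a particle or hole of energy at least $U/4$ into an f-charge excitation, or the reverse. The Schwarz inequality gives $\pm H_R\le C\sqrt gH_0$. Since $H_R=0$ unless $U<8D$, its size is also $O(\sqrt g)$.

Taylor's formula gives $e^{G_1}He^{-G_1}=H_0+H_R+H_2+\cdots$, with $H_2=\frac12[G_1,H_V+H_R]$. The term of order $V^n$ has size $O(g^{n/2})$, and the remainder after fourth order has norm $O(g^{5/2}N)$. On a singly occupied site,

$$
\{X_\sigma,X^\dagger_{\sigma'}\}=\tfrac12(1+\tau\cdot\boldsymbol\sigma)_{\sigma\sigma'},\qquad
\{Y_\sigma,Y^\dagger_{\sigma'}\}=\tfrac12(1-\tau\cdot\boldsymbol\sigma)_{\sigma\sigma'}.
$$

Hence $H_2$ contains the exchange term

$$
H_K[j]=\frac1N\sum_{xkk'}j(\epsilon_k,\epsilon_{k'})e^{i(k'-k)x}\,\tau_x\cdot c_k^\dagger\boldsymbol\sigma c_{k'},\tag{10}
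$$

$$
j(\epsilon,\epsilon')=\frac{V^2}4\sum_\pm a(\pm\epsilon)\big[2-\zeta(\pm\epsilon'/U)\big]+(\epsilon\leftrightarrow\epsilon')=g\big[1+O(|\epsilon|+|\epsilon'|)\big].
$$

It also contains a constant and pure f-terms $P+P^\dagger$, where $P$ raises $H_U$ by $U$. The remaining terms are a smooth odd correction to $\epsilon_k$, terms of the form $e_x(\cdots)e_x$, and hopping of f-charge excitations. Each is bounded in absolute expectation by $Cg\langle H_0\rangle$.

Let $u(\epsilon)$ be smooth, even and nonincreasing in $|\epsilon|$, with $u=1$ for $|\epsilon|\le\delta$ and $u=0$ for $|\epsilon|\ge2\delta$. With $u'=u(\epsilon')$, define

$$
b=guu'+u(2\epsilon-2\epsilon')\,(j-guu'),\qquad
G_2=\frac{P-P^\dagger}U+H_K\Big[\frac{j-b}{\epsilon-\epsilon'}\Big].
$$

The last kernel is smooth, so $G_2$ has size $O(g)$. Conjugating by $e^{G_2}$ gives

$$
H'={\rm const}+H_0+H_K[b]+H_4+H_{\rm err},\qquad
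\pm H_{\rm err}\le C(\sqrt gH_0+g^{5/2}N),\tag{11}
$$

where the fourth-order term $H_4$ has size $O(g^2)$. The third-order terms belong in $H_{\rm err}$ because each changes the parity of some $n^f_x$. Their expectation per site is therefore at most $Cg^{3/2}(\langle H_0\rangle/N)^{1/2}$. Both transformations commute with translations, total spin and particle number. They change a local operator by $O(\sqrt g)$.

Each term of $H_4$ either changes the parity of some $n_x^f$ or acts on at most two f-orbitals. Suppose $\langle H_0\rangle/N\to0$. By normal ordering and the Schwarz inequality, we may then replace the conduction operators by their Fermi-sea expectation and project the f-orbitals on single occupancy. Rotation invariance gives

$$
\frac{\langle H_4\rangle}N={\rm const}+\frac1N\sum_{x,\,r\ne0}J_r\langle\tau_x\cdot\tau_{x+r}\rangle+o(g^2),\qquad\sum_r|r||J_r|\le Cg^2.\tag{12}
$$

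**We next bound the exchange energy from below**, without expanding in it. For odd operators define $(O,O')=\langle\{O^\dagger,O'\}\rangle$, with norm $\|\cdot\|$. Take any even state invariant under translations and spin rotations. Split the kernel into real parts $b_{kk'}=w_{kk'}+w_{k'k}$ with $|w|\le Cg$. Then

$$
H_K=\sum_{k\sigma}(c^\dagger_{k\sigma}B_{k\sigma}+{\rm h.c.}),\quad
B_k=\frac1{\sqrt N}\sum_xe^{-ikx}\,\tau_x\cdot\boldsymbol\sigma\,d_x,\quad
d_x=\frac1{\sqrt N}\sum_{k'}w_{kk'}e^{ik'x}c_{k'}.
$$

The Hermitian form $\langle[O^\dagger,O']\rangle$ is bounded by $\|O\|\|O'\|$. Rotation invariance gives $(c_{k\sigma},B_{k\sigma})=0$. Bessel's inequality therefore yields

$$
(2\langle n_{k\sigma}\rangle-1)^2+|\langle[c_{k\sigma}^\dagger,B_{k\sigma}]\rangle|^2/\|B_{k\sigma}\|^2\le1.
$$

Orthogonality also gives $\langle c^\dagger B\rangle=\frac12\langle[c^\dagger,B]\rangle$, so

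$$
\frac{\langle H_t+H_K\rangle}N\ge\int_k\Big(|\epsilon_k|-\sqrt{\epsilon_k^2+4\|B_{k\sigma}\|^2}\Big).\tag{13}
$$

For quantum moments, this plays the role of the trace inequality that Kennedy and Lieb used for classical ones [12].

Let $\nu$ be the density of conduction particles and holes above the Fermi sea. Define the *spin state*, a state of $N$ qubits, by measuring every $e_x$ and replacing each charged orbital by a maximally mixed spin. Let $S(q)=\sum_re^{iqr}\langle\tau_0\cdot\tau_r\rangle$ be its structure factor, so that $\int_qS=3$. It exceeds the f-electron structure factor by $3\langle e_x\rangle$. Evaluating the anticommutator gives

$$
\|B_{k\sigma}\|^2\le\int_qw_{k,k+q}^2S(q)-2\langle\tau_0\cdot d_0^\dagger\boldsymbol\sigma d_0\rangle
\le\int_qw_{k,k+q}^2S(q)+Cg^2\sqrt\nu.\tag{14}
$$

The last step follows by normal ordering, which produces no constant because ${\rm tr}\,\boldsymbol\sigma=0$.

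Consider now the Gibbs state of $H'$. Using (13) with $H_t/2$ in place of $H_t$, and $\|B\|\le Cg$, we get $\langle H_t/2+H_K\rangle\ge-Cg^2\ell^2N$. Cutting the momentum sum at $|\epsilon|=g\sqrt\ell$ gives $\nu\le Cg\ell^{3/2}+\langle H_0\rangle/(Ng\sqrt\ell)$. Compare free energies with the Fermi sea carrying free spins. Since $T\le Cg^2\ell^2$ and the entropy is at most $N\ln16$,

$$
\langle H_0\rangle/N\le Cg^2\ell^2,\qquad\nu\le Cg\ell^{3/2}.\tag{15}
$$

The same argument works with $|h|\le CT_x$ or $|\mu|\le Cg$. In a field we apply (13) to the rotation average of the state, which has the same $\langle H'\rangle$ and $S(q)$.

Put $\kappa=g\ell^4$. We discard from $H_K$ the pairs $k,k'$ on the same side of the Fermi level for which $\max(|\epsilon|,|\epsilon'|)>\kappa$. To bound their contribution, expand $b$ in an absolutely convergent double Fourier series in $\epsilon,\epsilon'$. The discarded region is a finite union of product sets. After normal ordering, each term destroys one excitation and creates another, and one of the two has energy above $\kappa$. The Schwarz inequality bounds the total per site by $Cg[\nu\langle H_0\rangle/N\kappa]^{1/2}=o(g^2)$. On the pairs that are kept, $b=guu'[1+O(|\epsilon|+|\epsilon'|)]$ uniformly in $\delta$.

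Let $s(v)$ be the entropy of a qubit with polarization $v$, and write $u_k=u(\epsilon_k)$. Let $m_g$ minimize $-\int_k(\epsilon_k^2+g^2v^2u_k^4)^{1/2}-Ts(v)$ over $\ell^{-2}\le v\le1$. Define

$$
E_k=\sqrt{\epsilon_k^2+g^2m_g^2u_k^4},\quad
\psi_k=\frac{u_k^2}{\sqrt{2E_k}},\quad
K(q)=\int_k\psi_k\psi_{k+q}1_{\rm kept},\quad
\lambda=g^2K(Q).
$$

Then $K(Q)=\int_k\psi_k^2$ and $2\lambda/T_x\to1$. Let $F(v)=-\lambda v^2-Ts(v)$, with minimum $F_*$ on $[0,1]$. The function minimized by $m_g$ has derivative $F'(m_g)$ there, and $F'(v)/v$ is increasing. So either $m_g$ minimizes $F$, or both minimizers are at most $\ell^{-2}$. In either case $F(m_g)=F_*+o(g^2)$ and $m_g\to m$.

Choose $w_{kk'}=b_{kk'}1_{\rm kept}E_k/(E_k+E_{k'})$, and bound the square root in (13) by its tangent at $E_k^2$. Symmetrizing in $k,k'$ produces the kernel $b^2/(E_k+E_{k'})$, which is at most $g^2\psi_k\psi_{k'}+O(g^2u_k^2)$. Since $\int_kE_k^{-1}\le C\ell^2$, the last term of (14) is negligible. Thus

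$$
\frac{\langle H_t+H_K\rangle}N\ge\int_k(|\epsilon_k|-E_k)+\lambda m_g^2-g^2\!\int_qKS-\eta_\delta g^2-o(g^2).\tag{16}
$$

For a trial state, take independent spins of polarization $(-1)^xm_g\hat z$. Put the conduction electrons in the ground state of the staggered field $gm_gu_k^2$. Then $\langle H_t+H_K\rangle_{\rm tr}/N\le\int_k(|\epsilon_k|-E_k)+\eta_\delta g^2$, the entropy per site is $s(m_g)$, and (15) holds.

Let $\mathcal S$ be the entropy per site of the spin state derived from the Gibbs state. By subadditivity and concavity, the full entropy per site exceeds $\mathcal S$ by at most a constant times the binary entropies of $\nu$ and $\langle e_x\rangle$. By (15), these contribute $o(g^2)$ to the free energy. At $h=\mu=0$ the variational principle now gives

$$
-T\mathcal S-g^2\!\int_qKS\le F_*+\frac{\langle H_4\rangle_{\rm tr}-\langle H_4\rangle}N+\eta_\delta g^2+o(g^2).\tag{17}
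$$

**The kernel is small on average and sharply peaked at $Q$:**

$$
\|K\|_4\le\eta_\delta+o(1),\qquad K(Q)-K(q)\ge c\ln(1+|q-Q|^2/g^2).\tag{18}
$$

The first bound is Young's inequality, $\|K\|_4\le\|\psi\|_{8/5}^2$, together with the integrability of $\rho_0(\epsilon)|\epsilon|^{-4/5}$.

For the second, suppose first that $|q|\le\sqrt g$. Kept pairs then have energies $O(\sqrt g)$, so the rest of $\int_k\psi_k^2$ gives $K(Q)-K(q)\ge c\ell$. Otherwise let $d$ be the distance from $q$ to $\{0,Q\}$, and use

$$
K(Q)-K(q)\ge\tfrac12\int_k(\psi_k-\psi_{k+q})^2.\tag{19}
$$

Consider the regular Fermi points $(\pm\frac\pi2,\dots,\pm\frac\pi2)$ and the permutations of $(\frac\pi3,\frac{2\pi}3,\frac\pi2,\dots,\frac\pi2)$. Near one of them we have $|\epsilon_{k+q}|\ge\epsilon_k+cd$ on the positive-energy side of a patch of fixed size. For small $d$ this holds because the velocities $2(\pm1,\dots,\pm1)$ take every sign pattern. For larger $d$ it follows by compactness. Indeed, a shift that keeps all these points on the Fermi surface has $\sin q_i=0$ and all $\cos q_i$ equal, so it is $0$ or $Q$. The patch contributes at least $c\int_g^{\sqrt g}d^2\,[\epsilon(\epsilon+d)^2]^{-1}{\rm d}\epsilon$ to (19), which proves (18).

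**To control the spin entropy we use correlation rounding** [13], whose proof we include. Fix $0<\alpha\le\frac12$. Measure the qubits in random order with the six-outcome measurement $\{(1\pm\tau^a)/6\}$. The mean conditional entropy of the next outcome starts at no more than $\ln6$. At each step it falls by the mean conditional mutual information of two unmeasured outcomes. After some number of steps less than $\alpha N$, that information is therefore $O(1/\alpha N)$.

Stop there, and replace the measured qubits by maximally mixed ones. In the resulting random state let $\mathbf m_x$ be the polarizations and $I_{xy}$ the quantum mutual informations. A bar denotes the average over $x$, the measured sites and the outcomes. Let $S_0(q)$ be the mean of $N^{-1}|\sum_xe^{iqx}\mathbf m_x|^2$. For every $r\neq0$, and with universal constants,

$$
[1-O(\alpha)]S=S_0+S_1,\quad\|S_1\|_2=O(\alpha^{-1/2}),\quad
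\mathcal S\le\overline{s(|\mathbf m_x|)}-\tfrac16\overline{I_{x,x+r}}+O(\alpha).\tag{20}
$$

The prefactor is the probability that two given sites are unmeasured. The term $S_1$ collects the conditional covariances and a bounded on-site term. Its bound follows from Pinsker's inequality and Parseval's identity. For the entropy bound, each measurement costs at most $\ln6$. One then applies subadditivity to each of three matchings that cover the bonds $\{x,x+r\}$.

Take a nonempty set $\mathcal A$ of momenta with relative volume $|\mathcal A|$, and choose $\alpha=|\mathcal A|^{1/3}/2$. Since $\int_qS_0=\overline{|\mathbf m_x|^2}$, (20) gives

$$
-T\mathcal S-\lambda\int_{\mathcal A}S\ge F_*-O\big((\lambda+T)|\mathcal A|^{1/3}\big).
$$

This holds trivially for the empty set. Given a function $0\le\mathcal W(q)\le\lambda$, average over the sets $\{\mathcal W>v\}$ with $0<v<\lambda$. Chebyshev's inequality gives $\int_0^\infty|\{\mathcal W>v\}|^{1/3}dv\le4\|\mathcal W\|_4$. Hence, with a constant depending only on $\theta$,

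$$
-T\mathcal S-\int_q\mathcal WS\ge F_*-O(\|\mathcal W\|_4).\tag{21}
$$

**We now obtain the spin correlations** by using (17) twice. First bound its $H_4$ term by $Cg^2$, and insert (20) with $\alpha=\ell^{-4/3}$:

$$
\overline{F(|\mathbf m_x|)-F_*}+\frac T6\overline{I_{x,x+r}}+g^2\!\int_q[K(Q)-K]S_0\le Cg^2\ell^{2/3}=o(\lambda).\tag{22}
$$

All three terms are nonnegative. The first forces $|\mathbf m_x|\to m$ in mean. If $\theta>0$, the second and Pinsker's inequality force the mean absolute covariance at separation $r$ to vanish, uniformly in $r\ne0$. If $\theta=0$ the same follows from $I_{xy}\le s(|\mathbf m_x|)+s(|\mathbf m_y|)$. By (18), the third term leaves $S_0$ with vanishing weight outside $\mathcal A_0=\{|q-Q|\le\ell^{-5}\}$. Also $\int_{\mathcal A_0}|S_1|\to0$. Uniformly in $r\ne0$, therefore,

$$
\langle\tau_0\cdot\tau_r\rangle=\int_{\mathcal A_0}\cos(qr)S+o(1),\qquad\int_{\mathcal A_0}S\to m^2.\tag{23}
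$$

At fixed $r$ the correlations thus agree in the limit with those of the trial state. By (12), the $H_4$ term in (17) is actually $o(g^2)$.

Now apply (21) with $\mathcal W=\lambda$ on $\mathcal A_0$ and $\mathcal W=g^2K$ elsewhere. Here $\|\mathcal W\|_4\le\eta_\delta g^2+o(g^2)$. Subtracting from (17) and using (18),

$$
\int_{\mathcal A_0}\ln(1+|q-Q|^2/g^2)\,S(q)\le\eta_\delta+o(1).
$$

For $|r|\le\Lambda/g$, the logarithm dominates $1-\cos[(q-Q)r]$ up to a factor depending only on $\Lambda$. Undoing the transformations changes correlations by $O(\sqrt g)$, and the correlations of $H$ do not depend on $\delta$. Letting $g\to0$ and then $\delta\to0$ proves (4).

We will also need the staggered moment to have a sharp length. Let $M=R^{-D}\sum(-1)^x\tau_x$, summed over a cube of side $R=\lceil\Lambda/g\rceil$. By (4), $\langle M^2\rangle\to m^2$. In the rounded state, averaged over positions of the cube, the conditional variance of $M$ vanishes. Its conditional mean has length at most the cube average of $|\mathbf m_x|$, which tends to $m$. That length must therefore tend to $m$ in probability. Rounding changes averaged four-spin correlations by $O(\alpha)$, so

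$$
\langle(M^2-m^2)^2\rangle\to0.\tag{24}
$$

**The magnetization** requires only the leading order of these bounds. At $q=0$ only energies below $\kappa$ are kept, so $K(0)=o(K(Q))$. Let $v=\langle\tau_0^z\rangle$. The point $q=0$ carries $S_0$-weight at least $v^2-o(1)$. Up to $o(\lambda)$, the function $F(\max\{m,\cdot\})$ is a convex nondecreasing minorant of $F$, and the first two terms on the right of (16) cancel. Equations (16) and (20) then bound the free energy per site, measured from the constant in (11), below by

$$
F(\max\{m,|v|\})+\lambda v^2-hv-o(\lambda).
$$

For any $v$, this value is attained to $o(\lambda)$ by a trial state with uniform polarization $v$ and transverse staggered polarization $\sqrt{(m^2-v^2)_+}$. So the actual $v$ tends to the unique limiting minimizer, $\min\{y,\tanh(y/\theta)\}$. The conduction magnetization is at most $\nu$, which proves (5).

**We turn to the spectral function**, working from now on in the Gibbs state of $H$. The map $\mathcal LO=[O,H]$ is self-adjoint for our inner product, and $A(k,\omega)d\omega$ is its spectral measure in the vector $c_{k\sigma}$.

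For bounded odd operators $Z_x$ of fixed range, write $Z(\phi)=\sum_x\phi_xZ_x$, where $\sum_x|\phi_x|^2=O(1)$. Distant terms anticommute, so $\|Z(\phi)\|_{\rm op}=O(1)$ and $\|Z(\phi)\|=O(\max_x\|Z_x\|)$. For even $O$ and odd $Z$, moving one past the other gives

$$
\|OZ\|\le C\Big(\min\big\{\|O\|_{\rm op}\|Z\|,\ \langle\{O^\dagger,O\}\rangle^{1/2}\|Z\|_{\rm op}\big\}+\|[O,Z]\|_{\rm op}\Big).\tag{25}
$$

Let $G_0=(2V/U)\sum_{x\sigma}c^\dagger_{x\sigma}(X-Y)_{x\sigma}-{\rm h.c.}$, so that $[H_U,G_0]=H_V$. If $O$ commutes with $H_U$, its dressed form $\tilde O=O+[O,G_0]$ satisfies

$$
\mathcal L\tilde O=[O,H_t]+[[O,G_0],H_t+H_V].\tag{26}
$$

For local $O$, both the dressing and the last term are $O(\sqrt g)$. For $O=c_x$ the equation reads

$$
\mathcal L\tilde c_x=(\epsilon c)_x+g\,\tau_x\cdot\boldsymbol\sigma c_x+g\,e_x(\cdots)e_x,\tag{27}
$$

where the dots denote a bounded on-site operator. By (15) and the $O(\sqrt g)$ effect of the transformations, $\langle e_x\rangle=O(g)$.

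Fix an integer $n_0$ and let $p(\epsilon)=(1-\epsilon^2/4D^2)^{n_0}$. Then $\|p\|_2\to0$ as $n_0\to\infty$. Since $(1-p)/\epsilon$ is a polynomial, the operator $\Xi_x=\tau_x\cdot\boldsymbol\sigma\,(\frac{1-p}\epsilon c)_x$ has finite range. Put $\gamma_x=\tilde c_x-g\tilde\Xi_x=c_x+O(\sqrt g)$. Equations (26) and (27) give

$$
\mathcal L\gamma_x=(\epsilon c)_x+g\,\tau_x\cdot\boldsymbol\sigma\,(pc)_x+gz_x,\tag{28}
$$

where $z_x$ is bounded, has finite range, and satisfies $\|z_x\|\to0$.

Choose wave packets $\phi^+_x=R^{-D/2}\chi(x/R)e^{-ikx}$ and $\phi^-_x=(-1)^x\phi^+_x$. Here $\chi\ge0$ is a fixed nonzero smooth function, supported so that the packets lie in the cube defining $M$. Write $O(\eta)$ for errors whose limiting norm is at most a constant times $\eta=\Lambda^{-1}+\|p\|_2$. We claim that

$$
g^{-1}\mathcal L\gamma(\phi^\pm)=\pm\xi\,c(\phi^\pm)+M\cdot\boldsymbol\sigma\,c(\phi^\mp)+O(\eta).\tag{29}
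$$

The kinetic term in (28) gives $\pm\epsilon_kc(\phi^\pm)+O(1/R)$. In the exchange term write $\tau_x=(-1)^xM+\tau'_x$. The first part gives $M\cdot\boldsymbol\sigma\,c(\phi^\mp)+o(1)$, because $p(\epsilon_k)\to1$. For the second part, expand the squared norm, summed over spin, using

$$
\{\tau'c^\dagger,\tau''c\}=\tfrac12\{\tau',\tau''\}\{c^\dagger,c\}+\tfrac12[\tau',\tau''][c^\dagger,c].
$$

The on-site terms are $O(\|p\|_2^2)$. The other anticommutator terms have finite range and contain $\langle\tau'_x\cdot\tau'_y\rangle$, which vanishes by (4). In commutator terms involving $M$, first sum the packet multiplying $M$, which gives a bounded operator. What remains is $O(R^{-D}\sum_x|\phi_x|)=O(R^{-D/2})$. This proves (29). Its error has bounded operator norm and commutes with $M$ up to $O(R^{-D/2})$.

The moment $M$ is static on the time scale $1/g$. By (26), $\mathcal L\tilde M$ is a cube average of local operators of norm $O(V/U+g)$. Likewise $\mathcal L^2\tilde M$ is an average of local operators of norm $O(V+Ug)=O(1)$. For each component of $\tilde M$, the equilibrium sum rules express the integrals of its symmetrized spectrum against $\omega\tanh(\omega/2T)$ and $\omega^3\tanh(\omega/2T)$ through $\langle[\tilde M,\mathcal L\tilde M]\rangle$ and $\langle[\mathcal L\tilde M,\mathcal L^2\tilde M]\rangle$. Both commutators are $O(\sqrt gR^{-D})$ by locality. Since $\omega^2\le4T^2+(\omega+\omega^3)\tanh(\omega/2T)$,

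$$
\langle|\mathcal L\tilde M|^2\rangle\le C(T^2+\sqrt gR^{-D})=o(g^2).\tag{30}
$$

Also $\|[\mathcal L\tilde M,\gamma(\phi^-)]\|_{\rm op}=O(\sqrt gR^{-D/2})=o(g)$.

Set $\Gamma_1=\gamma(\phi^+)$ and $\Gamma_2=\tilde M\cdot\boldsymbol\sigma\,\gamma(\phi^-)$. Combine (24), (25), (29) and (30) with $(M\cdot\boldsymbol\sigma)^2=M^2+O(R^{-D})$. The equations of motion close:

$$
g^{-1}\mathcal L\Gamma_1=\xi\Gamma_1+\Gamma_2+O(\eta),\qquad
g^{-1}\mathcal L\Gamma_2=m^2\Gamma_1-\xi\Gamma_2+O(\eta).\tag{31}
$$

To recover a definite momentum, replace each operator $O$ by $(\sqrt N\sum_x|\phi_x^+|)^{-1}\sum_ye^{-iky}O_y$, where $O_y$ is its translate by $y$. This map commutes with $\mathcal L$. It increases norms by at most a constant, because each translate overlaps only $O(R^D)$ others. It sends $\Gamma_1$ to $c_k+o(1)$. The image of $\Gamma_2$ is asymptotically orthogonal to $c_k$, because $\langle M\rangle=0$.

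The matrix in (31) squares to $E^2$. Duhamel's formula gives, at each fixed $s$,

$$
(c_{k\sigma},e^{-is\mathcal L/g}c_{k\sigma})=\cos Es-i(\xi/E)\sin Es+O(\eta).
$$

The left side does not depend on $\Lambda$ or $n_0$, so $\eta$ may be taken to zero. Lévy's continuity theorem proves (8).

**For the density of states** we must also control momenta far from the Fermi surface, and the f-electrons. Let $\Pi$ project on $|\mathcal L|\le\Omega_0g$, with $\Omega_0$ fixed. Applying $\Pi$ to (27) gives $|\epsilon_k|\,\|\Pi c_k\|\le Cg$. Momenta with $|\epsilon_k|>\Lambda g$ therefore contribute at most $Cg\rho_0(g)/\Lambda$ to this window. For the f-electrons,

$$
f_x=-\frac2U\mathcal L(X-Y)_x+\frac{2V}U\big[\mathcal L\tilde\Xi_x+\tau_x\cdot\boldsymbol\sigma\,(pc)_x+z_x\big].
$$

Hence $\|\Pi f_x\|^2\le Cg\|p\|_2^2+o(g)$, which is $o(g)$ because $n_0$ is arbitrary. Since (8) holds along every sequence of momenta, it is uniform for $|\epsilon_k|\le\Lambda g$. Integrating it over $\xi$ and letting $\Lambda\to\infty$ proves (7).

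**It remains to find the density in 2D.** By (15), a chemical potential adds at most $Cg^2\ell^{3/2}$ to the right side of (22). This is still $o(\lambda)$. The van Hove singularity supplies a stronger form of (18): for fixed $0<\beta<1/8$,

$$
K(Q)-K(q)\ge c_\beta\ell^2\qquad\text{if }|q-Q|\ge g^{1-\beta}.\tag{32}
$$

For $|q|\le g^{1-\beta}$ this holds because kept pairs have energies $O(g^{1-\beta})$. Otherwise write $|\epsilon_k|=4|\sin k_+\sin k_-|$, where $k_\pm=(k_1\pm k_2-\pi)/2$. Reduce the shifts of $k_\pm$ to $[-\frac\pi2,\frac\pi2]$. One of them, say that of $k_+$, has magnitude at least $cg^{1-\beta}$. Consider the region with $|k_+|\le1$, $g^{\beta/4}\le|k_-|\le1$ and $g\le|\epsilon_k|\le g^{1-\beta/2}$, where $k_-$ has the sign of its shift. It contributes at least $c_\beta\ell^2$ to $\int_k\psi_k^2$. On it $|\epsilon_{k+q}|\ge cg^{1-3\beta/4}\gg|\epsilon_k|$, so (19) gives (32).

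Equations (22) and (32) now give (4) and (24) on the shorter scale $R=\lceil g^{-1+2\beta}\rceil$. Equation (30) and the commutator bound after it remain valid. The energy spread of a packet is $O(|\nabla\epsilon_k|/R+R^{-2})$, which is $o(g)$ if $|\nabla\epsilon_k|\le g^{3\beta}$. So (8) holds for these momenta, with frequencies still measured by $H$. The other momenta make up a fraction $O(\beta)$ of the shell $|\epsilon_k|\le\Lambda g$.

Outside the shell, (27) gives $\|(\mathcal L-\epsilon_k)\tilde c_k\|\le C(g+\sqrt g|\epsilon_k|)$. The spectral weight of $c_k$ farther than $|\epsilon_k|/2$ from $\epsilon_k$ is thus $O(g^2/\epsilon_k^2+g)$. These momenta and the f-electrons change the density by $O(g\rho_0(g)/\Lambda)+O(g)$. Finally, integrate (8) against the Fermi function, which becomes a step because $T/g\to0$. Letting $\beta\to0$ and $\Lambda\to\infty$ gives (6), and completes the proof.

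In summary, the local-moment limit of the symmetric Anderson lattice has a metallic density of states above $T_x$ and a pseudogap with edge $gm(T)$ below it. This establishes, with exact coefficients, an opening far below the gap scale of the kind reported in Ref. [1], and it confirms the magnetic origin seen in Refs. [4,5]. In 2D the density develops a plateau of the same width as the pseudogap. The spin response differs from that of Ref. [1]: the initial slope of the limiting magnetization curve is $1/\max(T,T_x)$, so it saturates instead of falling to zero.

These are limit theorems on the energy scale $g$. They give no numerical error bound at the parameters $V=t$, $U=4t$ of Ref. [1]. They also allow states of vanishing relative weight inside the pseudogap, such as remnants of the heavy bands seen at intermediate coupling [5,14].

&nbsp;

[1] P. G. McQueen, D. W. Hess and J. W. Serene, "Pseudogap formation in the symmetric Anderson lattice model," arXiv preprint (April 1994).

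[2] M. Jarrell, H. Akhlaghpour and Th. Pruschke, Phys. Rev. Lett. **70**, 1670 (1993).

[3] S. Doniach, Physica B+C **91**, 231 (1977).

[4] M. Vekić, J. W. Cannon, D. J. Scalapino, R. T. Scalettar and R. L. Sugar, arXiv:cond-mat/9408026.

[5] S. Capponi and F. F. Assaad, arXiv:cond-mat/0010393.

[6] See "Excitation spectra of the two dimensional Kondo insulator," arXiv:cond-mat/9909008, and "Fine structure of spectra in the antiferromagnetic phase of the Kondo lattice model," arXiv:1411.7227.

[7] Y. M. Vilk and A.-M. S. Tremblay, J. Phys. I France **7**, 1309 (1997); K. Borejsza and N. Dupuis, Phys. Rev. B **69**, 085119 (2004).

[8] K. Ueda, H. Tsunetsugu and M. Sigrist, Phys. Rev. Lett. **68**, 1030 (1992); G.-S. Tian, Phys. Rev. B **50**, 6246 (1994) and **58**, 7612 (1998).

[9] "Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs," arXiv:2612.19847; "Néel order at strong coupling in the half-filled Hubbard model," arXiv:2612.23527.

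[10] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992); C. Noce and M. Cuoco, Phys. Rev. B **59**, 7409 (1999).

[11] J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966).

[12] T. Kennedy and E. H. Lieb, Physica A **138**, 320 (1986). Splitting an interaction with energy denominators also appears in lower bounds for the dilute Fermi gas: E. L. Giacomelli, C. Hainzl, P. T. Nam and R. Seiringer, "The Huang–Yang conjecture for the low-density Fermi gas" (2025).

[13] B. Barak, P. Raghavendra and D. Steurer, Proc. FOCS (2011); F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **342**, 47 (2016). For free energies see V. Jain, F. Koehler and A. Risteski, arXiv:1808.07226, and T. Bergamaschi, arXiv:2210.08680.

[14] "Zooming in on heavy fermions in Kondo lattice models," arXiv:2107.10272.
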